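\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Bounding clique query algorithms using tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algorithm inspects $n^\delta$ pairs of vertices of the random graph $G(n,1/2)$, in $\ell$ rounds, and then has to exhibit a large clique.
Cs\'oka and Pongr\'acz bounded the size of this clique in terms of a constant $\gamma(\ell)$, which comes from an extremal problem on matchings in labeled complete graphs.
We give a short, complete proof of their theorem, including their estimates for $\gamma(\ell)$.
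The main step, an upper bound on $\gamma(\ell)$, is reduced to Tur\'an's theorem and to one switch along a Hamiltonian path of a tournament.
It gives $\gamma(\ell)\leq 1/2-2^{-\ell}$, which equals their bound for $\ell\leq 4$ and is stronger for every finite $\ell\geq 5$.
\end{abstract}

\noindent\emph{Keywords and phrases:} Random graphs, cliques, edge queries, matchings, tournaments\\
\emph{MSC2020 codes:} 05C80, 05C70, 05C35, 68Q87

\section{Introduction}\label{sec:intro}

How much of a random graph has to be seen before a prescribed subgraph can be located in it?
Questions of this kind were studied by Ferber et al.~\cite{FKSV} for Hamiltonian cycles, and by Conlon et al.~\cite{CFGH} for fixed subgraphs.
This paper is about the version for large cliques, which is due to Feige et al.~\cite{FGNRT}.

A \emph{query} reveals whether a chosen pair of vertices is an edge of $G\sim G(n,1/2)$.
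An \emph{$\ell$-adaptive} algorithm works in $\ell$ rounds, and it has to select all queries of a round before any of them is answered.
We write $\ell=\infty$ if the number of rounds is unrestricted.
Computation is free.
For $\delta\in[1,2]$, we denote by $\alpha_\star(\delta,\ell)$ the supremum of those $\alpha$ for which some $\ell$-adaptive algorithm, making at most $n^\delta$ queries altogether, returns a clique on at least $\alpha\log n$ vertices with probability $1-o(1)$.
All logarithms are to base~2.

The clique number of $G$ is $(2+o(1))\log n$ with high probability~\cite{BE}, so $\alpha_\star(\delta,\ell)\leq 2$.
Feige et al.~\cite{FGNRT} showed that the inequality is strict if $\delta<2$ and $\ell$ is finite.
Alweiss et al.~\cite{ABHM}, using an idea of Pham and the method of~\cite{CFGH}, obtained $\alpha_\star(\delta,\infty)\leq 1+\sqrt{1-(2-\delta)^2/2}$.
Feige and Ferster~\cite{FF} found better bounds for two and three rounds.
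Cs\'oka and Pongr\'acz~\cite{CP} then treated all values of $\ell$ at once, by means of a function $\gamma$ whose definition we recall in Section~\ref{sec:comb}.
Our aim is a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1]{CP}}]\label{thm:main}
Let $\delta\in[1,2]$ and $3\leq\ell\leq\infty$. Then
\begin{equation}\label{eq:main}
\alpha_\star(\delta,\ell)\leq 1+\sqrt{1-\frac{(2-\delta)^2}{4\gamma(\ell)}}.
\end{equation}
If $\ell=2$, then \eqref{eq:main} holds for $\delta\in[6/5,2]$, while $\alpha_\star(\delta,2)\leq 4\delta/3$ for $\delta\in[1,6/5]$.
\end{theorem}

Most of the work in~\cite{CP} goes into estimating $\gamma$.
It is shown there that $\gamma(2)=1/4$, $\gamma(3)=3/8$, $\gamma(\infty)=1/2$, and $\gamma(\ell)\leq 1/2-1/(3\cdot2^{\ell-1}-4\ell+8)$ for finite $\ell\geq4$.
Such estimates are needed both to prove Theorem~\ref{thm:main} and to extract numbers from it.
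All of them follow from the inequalities
$$\frac12-\frac1{4(\ell-1)}\leq\gamma(\ell)\leq\frac12-\frac1{2^\ell}$$
of Theorem~\ref{thm:gamma} below.
As the right hand side of \eqref{eq:main} increases with $\gamma(\ell)$, we get the following explicit bound.

\begin{corollary}\label{cor:explicit}
If $\delta\in[1,2]$ and $\ell\geq3$ is finite, then
$$\alpha_\star(\delta,\ell)\leq 1+\sqrt{1-\frac{(2-\delta)^2}{2-1/2^{\ell-2}}}.$$
\end{corollary}

In \cite[Corollary 2]{CP}, the number $3\cdot2^{\ell-3}-\ell+2$ stands in place of $2^{\ell-2}$.
It exceeds $2^{\ell-2}$ by $2^{\ell-3}-(\ell-2)$, which is zero for $\ell=3,4$ and positive for $\ell\geq5$.
Thus Corollary~\ref{cor:explicit} recovers that result, and improves it whenever $\ell\geq5$ and $\delta<2$.

We keep two ideas from~\cite{CP}.
One is to take a matching of minimum weight, for weights that slightly more than double from label to label, and to test its minimality by switching edges.
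The other, which goes back to~\cite{FGNRT,FF}, is to describe a clique by a matching of queries and apply the union bound.
The new part is the way critical edges are counted.
The proof in~\cite{CP} splits the matching into label classes, solves an extremal problem on alternating paths by induction, bounds the length of such paths class by class, and optimizes over the sizes of the classes.
We replace these four steps by one application of Tur\'an's theorem to an auxiliary graph, whose clique number is bounded by a single switch.
The case $\ell=\infty$ needs no separate argument, and one labeling gives all the lower bounds.
No result of~\cite{CP} is used in the proofs.

\section{A combinatorial problem}\label{sec:comb}

An \emph{$\ell$-labeling} of the complete graph $K_N$ is a map $\lambda:E(K_N)\to\{1,\ldots,\ell\}$; for $\ell=\infty$, all positive integers are allowed as labels.
An edge is \emph{critical} for a matching $\cM$ if it shares an endpoint with an edge of $\cM$ of strictly larger label.
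In particular, the edges of $\cM$ are not critical.
If $v$ is covered by $\cM$, then $v'$ denotes the vertex matched to $v$.

\begin{question}[{\cite[Question 4]{CP}}]\label{que:gamma}
Let $c_\ell(M)$ be the least integer $c$ such that, for every $N\geq 2M$, every $\ell$-labeling of $K_N$ admits a matching of size $M$ with at most $c$ critical edges.
What is the value of
$$\gamma(\ell)=\limsup_{M\to\infty}\ c_\ell(M)\Big/\binom{2M}{2}\ ?$$
\end{question}

\begin{theorem}\label{thm:gamma}
For every integer $\ell\geq2$,
$$\frac12-\frac1{4(\ell-1)}\leq\gamma(\ell)\leq\frac12-\frac1{2^\ell}.$$
Consequently $\gamma(2)=1/4$, $\gamma(3)=3/8$, and $\gamma(\ell)\geq3/8$ for $\ell\geq 3$. Moreover, $\gamma(\infty)=1/2$.
\end{theorem}

We rely on two classical facts.
\begin{itemize}
\item \emph{Tur\'an's theorem}~\cite{Turan}. A graph on $h$ vertices whose cliques have at most $S$ vertices has at most $(1-1/S)h^2/2$ edges.
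\item \emph{R\'edei's theorem}~\cite{Redei}. Every tournament has a directed path through all of its vertices. (Add the vertices one by one, inserting each just before the first vertex of the current path to which it sends an arc, or at the end if there is none.)
\end{itemize}

The plan for the upper bound is to represent the critical edges by the arcs of an oriented graph.
A clique of this graph is a tournament, and switching the matching along a Hamiltonian path of a large tournament would make the matching lighter.
The oriented graph is an instance of the standard skew-symmetric digraph for tracking alternating paths; see~\cite{GK} for this circle of ideas, which originates with Tutte.

\begin{lemma}\label{lem:upper}
For all integers $\ell\geq2$ and $M\geq1$, we have $c_\ell(M)\leq(1-2^{1-\ell})M^2$.
\end{lemma}

\begin{proof}
Fix an $\ell$-labeling of $K_N$, where $N\geq 2M$.
Choose $b>2$ so close to $2$ that $W=b^{\ell-2}$ satisfies $2W<2^{\ell-1}+1$.
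Give an edge $e$ the weight $w(e)=0$ if $\lambda(e)=1$, and $w(e)=b^{\lambda(e)-2}$ otherwise.
Then every nonzero weight lies in $[1,W]$, and $\lambda(e)<\lambda(f)$ implies $2w(e)<w(f)$.

Let $\cM$ be a matching of size $M$ whose total weight is minimum.
Let $V$ be the set of the $2M$ vertices it covers, and put $w(v)=w(vv')$ for $v\in V$.
Every critical edge has both endpoints in $V$, since otherwise it could replace the heavier matching edge that it meets.

Define a digraph $D$ on $V$ by drawing an arc $u\to v$ whenever $uv'$ is a critical edge.
A critical edge $xy$ accounts for exactly two arcs, $x\to y'$ and $y\to x'$, so $D$ has twice as many arcs as there are critical edges.
The two ends of an arc lie on different edges of $\cM$, and
\begin{equation}\label{eq:arc}
u\to v\quad\text{implies}\quad 2w(uv')<\max\{w(u),w(v)\}.
\end{equation}
We cannot have both $u\to v$ and $v\to u$: by \eqref{eq:arc}, replacing $uu',vv'$ with $uv',vu'$ would decrease the total weight.
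Hence $D$ is an orientation of a simple graph $H$.

We claim that a clique of $H$ has at most $2^{\ell-1}$ vertices.
By \eqref{eq:arc}, at most one of its vertices has weight $0$.
Suppose that it has $r\geq1$ vertices of nonzero weight.
These span a tournament in $D$, so they can be listed as a path $v_1\to v_2\to\cdots\to v_r$.
Being pairwise adjacent, they lie on $r$ different edges of $\cM$.
We may therefore replace these $r$ edges with
$$v_1v_2',\quad v_2v_3',\quad\ldots,\quad v_{r-1}v_r',\quad v_rv_1'$$
and obtain a matching of size $M$.
Write $w_i=w(v_i)\geq1$.
The edge $v_rv_1'$ has weight at most $W$, and for $i<r$ the inequality \eqref{eq:arc} gives $2w(v_iv_{i+1}')<\max\{w_i,w_{i+1}\}\leq w_i+w_{i+1}-1$.
By the minimality of $\cM$,
$$2\sum_{i=1}^r w_i\ \leq\ 2W+\sum_{i=1}^{r-1}(w_i+w_{i+1}-1)\ =\ 2W+2\sum_{i=1}^r w_i-w_1-w_r-(r-1).$$
Thus $r+1\leq w_1+w_r+r-1\leq 2W<2^{\ell-1}+1$.
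The clique has at most $r+1$ vertices, so the claim follows.

By Tur\'an's theorem, $H$ has at most $(1-2^{1-\ell})\cdot 2M^2$ edges.
The number of critical edges is half the number of edges of $H$.
\end{proof}

For the lower bound, we extend to all $\ell$ the labelings that were used in~\cite{CP} for $\ell=2$ and $\ell=3$.

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Since $\binom{2M}{2}\sim2M^2$, the upper bound follows from Lemma~\ref{lem:upper}.

For the lower bound, let $a\in\N$ and $M=2(\ell-1)a$.
Split the vertices of $K_{2M}$ into a set $L$ of size $M-a$ and a set $B$ of size $M+a$.
Split $L$ further into a class $A_1$ of size $a$ and classes $A_2,\ldots,A_{\ell-1}$ of size $2a$.
Use the label $1$ inside $L$, the label $\ell$ inside $B$, and the label $i$ between $A_i$ and $B$.
Take any perfect matching.
Let $Q$ be the set of vertices in $L\setminus A_1$ that are matched into $B$, and let $q=|Q|$.
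There are three disjoint families of critical edges.
\begin{enumerate}
\item At least $|B|-a-q=M-q$ vertices of $B$ are matched within $B$. All edges from these vertices to $L$ are critical, and there are at least $(M-q)|L|$ of them.
\item All edges inside $L$ that meet $Q$ are critical. Their number is $q|L|-q(q+1)/2$.
\item If $v\in Q\cap A_i$, then all edges from $v'$ to $A_1\cup\cdots\cup A_{i-1}$ are critical. This gives $aq$ edges ending in $A_1$, and one further edge for each pair of vertices of $Q$ in different classes. There are at least $q(q-2a)/2$ such pairs, so this family has at least $q^2/2$ edges.
\end{enumerate}
The three counts add up to $M|L|-q/2$, and $q\leq M$.
Hence $c_\ell(M)\geq\big(1-\frac{1}{2(\ell-1)}\big)M^2-M/2$, and we let $a\to\infty$.

Finally, an $\infty$-labeling of $K_N$ is an $\ell$-labeling for some finite $\ell$, so $c_\infty(M)\leq M^2$ by Lemma~\ref{lem:upper}, and $\gamma(\infty)\leq1/2$.
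On the other hand, $\gamma(\infty)\geq\gamma(\ell)$ for every finite $\ell$, and the lower bound tends to $1/2$.
\end{proof}

For $\ell=4$, Theorem~\ref{thm:gamma} gives $5/12\leq\gamma(4)\leq7/16$, the same interval as in~\cite{CP}.
We do not determine $\gamma(\ell)$ for any finite $\ell\geq4$.

\section{Cliques}\label{sec:cliques}

It remains to pass from matchings to algorithms.
Here we follow the encoding argument of~\cite{FF} and \cite[Proposition 11]{CP}, with the conditioning made explicit.
Naming two vertices costs $2\log n$ bits, whereas naming a query that joins them costs only $\delta\log n$ bits.
The drawback is that the two vertices are identified only when the round of that query begins.
The critical edges are those that get queried before both of their endpoints have been identified.

\begin{proposition}\label{prop:ineq}
Let $\delta\in[1,2]$, $2\leq\ell\leq\infty$ and $\alpha>0$.
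Suppose that an $\ell$-adaptive algorithm with at most $n^\delta$ queries returns a clique on at least $\alpha\log n$ vertices with probability $1-o(1)$.
Then
\begin{equation}\label{eq:ineq}
\alpha^2/2-\alpha-2\gamma(\ell)m^2+(2-\delta)m\leq0\qquad\text{for every } m\in[0,\alpha/2].
\end{equation}
\end{proposition}

\begin{proof}
Put $k=\lceil\alpha\log n\rceil$, $M=\lfloor m\log n\rfloor$ and $s=\binom k2-c_\ell(M)$, and note that $2M\leq k$.
By fixing the best outcome of its random choices, we may assume that the algorithm is deterministic.
We may also assume that it never repeats a query.
Number the queries round by round, using a fixed order of the pairs within each round.
Given all the answers, an output that contains an unqueried pair fails to be a clique with probability at least $1/2$.
So such an output has probability $o(1)$, and with probability $1-o(1)$ there is a $k$-clique all of whose edges have been queried.

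A \emph{code} is a pair $(I,U)$, where $I$ is a set of $M$ integers from $[1,n^\delta]$ and $U$ is a set of $k-2M$ vertices.
There are at most $n^{k-(2-\delta)M}$ codes.
Fix a code and run the algorithm.
A vertex is \emph{known in round $t$} if it belongs to $U$, or if it is an endpoint of a query that has its number in $I$ and is made in round $t$ or earlier.
A query of round $t$ is \emph{marked} if both of its endpoints are known in round $t$.
The code \emph{wins} if there are at least $s$ marked queries, and the first $s$ of them turn out to be edges.
The queries of round $t$ are determined by the answers from earlier rounds, and hence so is the set of marked ones among them.
Therefore each marked query is an edge with probability $1/2$, conditionally on the answers to all queries of smaller number.
It follows that a fixed code wins with probability at most $2^{-s}$.

Now let $K$ be a $k$-clique all of whose edges have been queried, and label each of these edges by the round of its query.
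Choose a matching in $K$ of size $M$ with at most $c_\ell(M)$ critical edges.
Let $I$ consist of the numbers of the $M$ matching edges, and let $U$ consist of the uncovered vertices of $K$.
For this code, only vertices of $K$ ever become known, so every marked query is an edge.
If an edge of $K$ with label $t$ is not critical, then each of its endpoints is in $U$ or on a matching edge of label at most $t$, so the edge is marked.
Thus at least $s$ queries are marked, and the code wins.

By the definition of $\gamma$, we have $c_\ell(M)\leq(2\gamma(\ell)m^2+o(1))\log^2n$.
The union bound over all codes now gives
$$1-o(1)\ \leq\ n^{k-(2-\delta)M}\,2^{-s}\ \leq\ 2^{-\left(\alpha^2/2-\alpha-2\gamma(\ell)m^2+(2-\delta)m-o(1)\right)\log^2n},$$
and \eqref{eq:ineq} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ be as in Proposition~\ref{prop:ineq}.
Write $A$ for the right hand side of \eqref{eq:main}, and put $m_0=(2-\delta)/(4\gamma(\ell))$.
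In the cases where \eqref{eq:main} is asserted, Theorem~\ref{thm:gamma} shows that $2m_0\leq A$:
\begin{itemize}
\item if $\ell\geq3$, then $\gamma(\ell)\geq3/8$, so $2m_0\leq4/3<1+1/\sqrt3\leq A$;
\item if $\ell=2$ and $\delta\geq6/5$, then $\gamma(\ell)=1/4$ and $2-\delta\leq4/5$, so $2m_0\leq8/5\leq A$.
\end{itemize}
Suppose that $\alpha>A$.
Then $m_0\in[0,\alpha/2]$, and \eqref{eq:ineq} with $m=m_0$ reads
$$(\alpha-1)^2\leq1-\frac{(2-\delta)^2}{4\gamma(\ell)}.$$
This gives $\alpha\leq A$, a contradiction, so \eqref{eq:main} holds.

For the remaining assertion, let $\ell=2$ and take $m=\alpha/2$ in \eqref{eq:ineq}.
As $\gamma(2)=1/4$, we obtain $3\alpha^2/8\leq\delta\alpha/2$, that is, $\alpha\leq4\delta/3$.
\end{proof}

\end{document}
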